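\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the characterisation of bounded degree harmonious trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an abelian group of large order $n$, and let $T$ be an $n$-vertex tree of bounded degree. M\"uyesser and Pokrovskiy determined when $V(T)$ can be labelled bijectively by $G$ so that the sums along the edges are all different. Their proof rests on their random Hall--Paige theorem and on sorting networks. We give a short proof that needs neither. We quote only two general results about matchings: the fractional form of Pippenger's theorem, and Montgomery's robustly matchable bipartite graphs. The main step is an absorber of linear size which carries out binary addition in $G$.
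\end{abstract}
\maketitle

\section{Introduction}

In a graph labelling problem one places numbers on the vertices of a graph so that the numbers they induce on the edges are distinct; see the survey of Gallian~\cite{Gallian}. The best known additive problem of this kind was posed by Graham and Sloane in 1980.

\begin{conjecture}[\cite{GS}]\label{conj:GS}
Every tree with $n$ edges has a surjection $\phi$ from its vertices to $\Z_n$ under which the $n$ edges $xy$ have different sums $\phi(x)+\phi(y)$.
\end{conjecture}

The question makes sense in any abelian group, and is conveniently expressed through colourings.

\begin{definition}
For an abelian group $G$, let $K_G$ be the complete graph on $G$ in which $xy$ has colour $x+y$. A subgraph is \emph{rainbow} if no two of its edges share a colour.
\end{definition}

Montgomery, Pokrovskiy and Sudakov~\cite{MPS} showed that $K_G$ contains a rainbow copy of every tree on $(1-o(1))|G|$ vertices. For spanning trees there are arithmetic obstructions, found by Maamoun and Meyniel~\cite{MM} and by Jamison and Kinnersley~\cite{JK}. M\"uyesser and Pokrovskiy found one more, and proved that the list is then complete for trees of bounded degree.

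\begin{theorem}[{\cite[Theorem 1.5]{MP}}]\label{thm:main}
For every $\Delta$ there is $n_0$ with the following property. Let $G$ be an abelian group of order $n\ge n_0$, and let $T$ be an $n$-vertex tree with $\Delta(T)\le\Delta$. Then $K_G$ contains a rainbow copy of $T$ exactly when all of the following fail.
\begin{enumerate}[(1)]
\item $G=\Z_2^k$, and $T$ is a path or has exactly two vertices of even degree.
\item $G$ has exponent $m$, the two ends of some edge of $T$ have degree $0\pmod m$, and all other vertices have degree $1\pmod m$.
\item $G=\Z_2^k$, and $T$ has exactly four vertices of even degree, which span a perfect matching.
\end{enumerate}
\end{theorem}

No obstruction occurs for $G=\Z_n$. Removing a leaf, applying the theorem, and restoring the leaf with the one unused colour gives Conjecture~\ref{conj:GS} for large trees of bounded degree. (The preprint~\cite{GW} claims Conjecture~\ref{conj:GS} in full. That claim concerns cyclic groups, and we do not use it.)

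The proof in~\cite{MP} completes an almost spanning embedding with two results from the long paper~\cite{HP}. The random Hall--Paige theorem handles trees with many leaves, and a path factor lemma proved with sorting networks handles the others. To apply them, the almost spanning embedding must be random, nearly uniform on several sets at once, and extendable to a so-called pseudoembedding. A case analysis over the structure of $G$ then gives the characterisation.

The purpose of this paper is to prove Theorem~\ref{thm:main} directly, using no result from \cite{MP} or~\cite{HP}. One deterministic absorber serves all trees. It tolerates a leftover of linear size, so an arbitrary almost spanning embedding is good enough. The case analysis is replaced by choosing a random solution of at most two linear equations.

\subsection{Ideas from earlier work}
From~\cite{MP} we keep the reduction to a small ``core'' of the tree satisfying two sum conditions, the adjustment of sums by triples of vertices of equal degree, and the proof that (1)--(3) are obstructions. Absorption goes back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and giving each edge of a sparse template its own gadget is Montgomery's distributive absorption~\cite{M14,M19}. Absorbers for zero-sum sets appear in~\cite{HP} and in the work of Bowtell and Keevash~\cite{BK}, and our smallest gadget is a relative of the one for pairs in~\cite[Section 2]{HP}. In~\cite{HP} the leftover is converted into inverse pairs by a further covering step, whereas here it is added up by a computation laid out in advance. Grouping binary digits to save a logarithm in that computation is an old device from circuit complexity~\cite{Lupanov}. The dichotomy between leaves and bare paths is standard~\cite{Kriv}, and the reweighting in the appendix is in the spirit of regularity boosting~\cite{GKLO}.

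\section{Overview and the extension theorem}

\noindent\textbf{Organisation of the paper.} This section states the extension theorem and outlines its proof. Section~\ref{sec:prelim} collects tools, Section~\ref{sec:ext} proves the extension theorem, and Section~\ref{sec:char} deduces Theorem~\ref{thm:main}. The appendix proves the approximate labelling lemma.
\medskip

Throughout, $G$ is an abelian group of order $n$, and $\alpha\gg\beta$ means that $\beta>0$ is sufficiently small in terms of $\alpha$. We take two disjoint copies of $G$, whose elements are \emph{labels} and \emph{colours}, and call both \emph{items}. A labelling $\phi\colon U\to G$ of a set $U\subseteq V(T)$ \emph{uses} the label $\phi(v)$ for each $v\in U$, and the colour $\phi(u)+\phi(v)$ for each edge $uv$ of $T[U]$. It is \emph{rainbow} if it uses no item twice. It is \emph{into $(A,C)$} if its labels lie in $A$ and its colours lie in $C$. Degrees are always taken in $T$.

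\begin{theorem}\label{thm:ext}
Let $\Delta^{-1}\gg\delta\gg n^{-1}$. Let $T$ be a tree with $\Delta(T)\le\Delta$, and let $A,C\subseteq G$ satisfy $|T|=|A|=|C|+1\ge(1-\delta)n$, with $0\notin C$ if $G=\Z_2^k$. Let $X$ be a set of at most $\delta n$ vertices such that every degree occurring outside $X$ occurs there at least five times. Then every rainbow labelling $\phi$ of $X$ into $(A,C)$ with
\begin{equation}\label{eq:core}
\sum_{v\in X}\phi(v)=\sum A\qquad\text{and}\qquad\sum_{v\in X}\deg(v)\phi(v)=\sum C
\end{equation}
extends to a rainbow labelling of $T$ into $(A,C)$.
\end{theorem}

To prove this, we reserve a small set $R$ of items and build an absorber in a small subtree. The rest of $T$ is labelled so as to use every item outside $R$ that the absorber does not use. This leaves some set $S\subseteq R$. We have no control over $S$, except that \eqref{eq:core} determines its \emph{weight}, which consists of two cardinalities and one sum in $G$. The absorber can be relabelled to take up any $S$ of that weight.

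Its construction has three ingredients. First, exchanging the labels of two vertices can trade two colours for any two others with the same sum, and from this we get a gadget for any bounded set of weight zero. Second, binary addition turns the list of weights of the items of $S$ into a list that does not depend on $S$, using only linearly many prearranged operations. Third, once we know how many objects of each weight remain, Montgomery's template absorbs them, whichever ones they are.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matching lemmas}
Apart from Chernoff's bound and the structure of finite abelian groups, we quote only the following two results. The first is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]\label{thm:kahn}
Let $k^{-1},\theta\gg\alpha$. Give non-negative weights to the edges of a hypergraph whose edges have size at most $k$. Suppose that the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight at most $\alpha$. Then there is a matching whose size is at least $1-\theta$ times the total weight.
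\end{theorem}

The second is due to Montgomery (\cite[Lemma 2.8]{M14}; see also~\cite{M19}). For every $h\ge h_0$ there is a bipartite graph of maximum degree at most $100$ with classes $\mathcal X$ and $\mathcal Y\sqcup\mathcal Z$, where $|\mathcal X|=3h$ and $|\mathcal Y|=|\mathcal Z|=2h$, such that $\mathcal X$ has a perfect matching to $\mathcal Y\cup\mathcal Z'$ for every $h$-subset $\mathcal Z'$ of $\mathcal Z$. We use it in this form.

\begin{lemma}\label{lem:template}
For $m\ge1$ and $0\le k\le m$ there is a bipartite graph with $O(m)$ vertices and edges, and with classes $\mathcal X$ and $\mathcal Y\sqcup\mathcal Z$, such that $|\mathcal Z|=m$ and $\mathcal X$ has a perfect matching to $\mathcal Y\cup\mathcal Z'$ for every $k$-subset $\mathcal Z'$ of $\mathcal Z$.
\end{lemma}
\begin{proof}
Take $h=\max(m,h_0)$ above. Keep $m$ vertices in $\mathcal Z$, move $h-k$ of the others to $\mathcal Y$, and delete the rest.
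\end{proof}

\subsection{A reservoir}
Part (a) of the next lemma is a version of \cite[Lemma 4.2]{MP}.

\begin{lemma}\label{lem:res}
Let $\Delta^{-1},p\gg\eta\gg n^{-1}$. There is $Q\subseteq G$ with $\eta n<|Q|\le pn/2$ such that the following hold for every $g\in G$ and every $U\subseteq G$ with $|U|\le\eta n$.
\begin{enumerate}[(a)]
\item If $0\in N\subseteq G$ and $|N|\le3\Delta+1$, there are $x,y,z$ with sum $g$ such that $x+N$, $y+N$, $z+N$ are pairwise disjoint subsets of $Q\setminus U$.
\item Unless $G=\Z_2^k$ and $g=0$, there are distinct $x,y\in Q\setminus U$ with sum $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implied constants may depend on $\Delta$. Of the $n^2$ triples with sum $g$, only $O(n)$ make two of the three sets in (a) meet, and each element of $G$ lies in their union for only $O(n)$ triples. So we can greedily select $\Omega(n)$ triples such that all the resulting sets are disjoint. In (b), the solutions of $2x=g$ form either the empty set or a coset of a proper subgroup, so we can select $n/4$ disjoint pairs with sum $g$.

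Put each element in $Q$ independently with probability $p/4$. For each of the polynomially many choices of $g$ and $N$, the number of selected unions (or pairs) inside $Q$ is binomial with mean $\Omega(p^{9\Delta+3}n)$. By Chernoff's bound, with high probability $|Q|\le pn/2$ and all these numbers exceed $\eta n$. The set $U$ meets at most $\eta n$ members of a disjoint family.
\end{proof}

\subsection{Approximate labellings}
The following consequence of Theorem~\ref{thm:kahn} is proved in the appendix. It assumes nothing about $A$ and $C$ beyond their sizes.

\begin{lemma}\label{lem:approx}
Let $\delta\gg n^{-1}$, and let $A,C\subseteq G$ have size at least $0.99n$. If $F$ is a forest with $|F|\le|A|$ and $e(F)\le|C|$, then some set of all but at most $\delta n$ vertices of $F$ has a rainbow labelling into $(A,C)$.
\end{lemma}

\section{Tree labellings with prescribed labels and colours}\label{sec:ext}

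Fix $d\in\{1,2\}$. If $d=1$, a \emph{site} is a pair of disjoint edges $u'u$, $vv'$ where $u,v$ are leaves of $T$. If $d=2$, it is a path $u'uzvv'$ where $u,z,v$ have degree $2$. A family of sites is \emph{separated} if the sites are disjoint and their union is an induced subgraph of $T$.

Define \emph{weights} in $\Gamma=\Z\times\Z\times G$ by
\[
w(x)=(1,0,-dx)\ \text{ for a label }x,\qquad w(c)=(0,1,c)\ \text{ for a colour }c,
\]
and extend $w$ additively. For any labelling $\phi$ of $T$, the items used, counted with multiplicity, have weight
\begin{equation}\label{eq:weight}
\Big(|T|,\ |T|-1,\ \sum_{v\in V(T)}(\deg(v)-d)\phi(v)\Big).
\end{equation}
Call a colour $c$ \emph{good} if $2x=c$ has at most $n/100$ solutions. All but at most $100$ colours are good.

\begin{lemma}[Absorbing lemma]\label{lem:abs}
There is an absolute constant $\Lambda$ such that the following holds for $1\gg p\gg n^{-1}$. Suppose $T$ has a separated family of at least $\Lambda pn$ sites. Let $R$ and $B$ be sets of at most $pn$ items each, with all colours in $R$ good, and let $S_0\subseteq R$. Then there are a set $V_0$ of vertices of the sites, and a set $I$ of items disjoint from $R\cup B$, with this property. For every $S\subseteq R$ with $w(S)=w(S_0)$, there is a rainbow labelling $\phi_S$ of $V_0$ using exactly the items $I\cup S$. Moreover, the $\phi_S$ agree on every vertex that has a neighbour outside $V_0$.
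\end{lemma}

Until this lemma is proved, all implied constants are absolute.

\subsection{Adding up the weights}
We work with formal integer combinations of symbols $[\gamma]$, $\gamma\in\Gamma$. A \emph{move} is an expression $\pm([a]+[b]-[a+b])$ with $a,b,a+b\in\{(0,0),(1,0),(0,1)\}\times G$. Think of $[\gamma]$ as a token of value $\gamma$, so that adding a move splits one token or merges two. The moves with $a=b=0$ create or destroy a token of value $0$. Hence splitting a token into $\ell\ge0$ tokens, or merging $\ell$ tokens into one, takes at most $\ell+1$ moves.

\begin{lemma}\label{lem:add}
Let $R$ be a set of items and let $\omega\in\Gamma$. There are a formal sum $\sigma$ and a list of $O(|R|+\sqrt n\log^4n)$ moves, repetitions allowed, such that for every $S\subseteq R$ with $w(S)=\omega$, adding some sublist to $\sum_{r\in S}[w(r)]$ gives $\sigma$.
\end{lemma}
\begin{proof}
Identify $G$ with $\{(0,0)\}\times G$. Write $G=\bigoplus_j\Z_{m_j}$, with at most $\log_2n$ factors and with generators $e_j$. The elements $2^ie_j$ with $1\le 2^i<m_j$ are the \emph{bits}. There are at most $2\log_2n$ of them, and writing each coordinate in binary expresses any element of $G$ as a sum of bits. Divide the bits into four groups as evenly as possible, and let $\mathcal D$ consist of the subset sums of the individual groups. Then $|\mathcal D|\le8\sqrt n$, and every element of $G$ is a sum of four elements of $\mathcal D$.

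We transform the tokens $[w(r)]$, $r\in S$, in four rounds. The list contains each move as many times as any $S$ could require it.

\emph{Round 1.} Split each token, in a way fixed in advance, into $(1,0,0)$ or $(0,1,0)$ and four tokens from $\mathcal D$. We list $4|R|$ moves for this. The numbers of tokens $(1,0,0)$ and $(0,1,0)$ are determined by $\omega$, and we leave these tokens alone from now on.

\emph{Round 2.} For each $b\in\mathcal D$, merge the tokens $b$ in pairs into tokens $2b$, merge these in pairs into tokens $4b$, and so on. If all of $R$ would produce $k_b$ tokens $b$ in Round 1, it suffices to list $\sum_{i\ge1}\lfloor k_b/2^i\rfloor\le k_b$ moves, and $\sum_bk_b=4|R|\le8n$. At most one token survives for each pair $(b,i)$ with $2^i\le8n$. So the survivors come from a fixed list of $t=O(\sqrt n\log n)$ tokens.

\emph{Round 3.} Split each survivor into its bits, listing $O(t\log n)$ moves. Let $N_j$ be the sum of the integers $2^i$ over the resulting tokens $2^ie_j$. Then $0\le N_j\le tm_j$, and $\omega$ determines $N_j$ modulo $m_j$. So $N_j$ is one of at most $t+1$ known integers.

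\emph{Round 4.} For each $j$, and for $i=0,1,\dots$ in turn, merge the tokens $2^ie_j$ in pairs into tokens $2^{i+1}e_j$, until they spell out $N_j$ in binary. There are $O(t\log n)$ tokens and $O(\log n)$ values of $i$, so listing $O(t\log^2n)$ moves suffices. Then merge what is left into the single token $N_je_j$, listing $O(\log n)$ moves for each possible $N_j$. Over all $j$, this round lists $O(t\log^3n)$ moves.

The element $N_je_j\in G$ is determined by $\omega$, so the final tokens do not depend on $S$.
\end{proof}

\subsection{Building the absorber}
\begin{proof}[Proof of Lemma~\ref{lem:abs}]
The construction has $O(pn)$ steps, each involving $O(1)$ new sites and items. So we do not run out of sites if $\Lambda$ is large. An item is \emph{fresh} if it lies outside $R\cup B$, has not yet appeared in the construction, and, if it is a colour, is good. At any time only $O(pn)$ items are not fresh. As $p$ is small, any bounded number of items of the form $g\pm x$, with the elements $g$ given, are all fresh for at least $0.9n$ values of $x$.

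Let $P,P'$ be disjoint sets of good colours that have already appeared or lie in $R$. A \emph{$(P,P')$-switch} consists of $O(1)$ new sites, a set $J$ of fresh \emph{private} items, and two rainbow labellings of these sites. One labelling uses exactly $J\cup P$, the other uses exactly $J\cup P'$, and they differ only on the vertices called $u$ and $v$ in their sites.

\begin{claim}\label{cl:switch}
If $|P|=|P'|=O(1)$ and $\sum P=\sum P'$, we can build a $(P,P')$-switch.
\end{claim}
\begin{proof}
First let $P=\{c_1,c_2\}$ and $P'=\{c_3,c_4\}$. In a new site, give $u,v,u',v'$ the labels
\[
x,\qquad y:=x+c_3-c_1,\qquad c_1-x=c_3-y,\qquad c_4-x=c_2-y .
\]
The edges $uu'$ and $vv'$ have colours $c_1$ and $c_2$. After exchanging the labels of $u$ and $v$, they have colours $c_3$ and $c_4$. The four labels are distinct unless $2x\in\{c_1,c_4\}$ or $2y\in\{c_2,c_3\}$, which excludes at most $4n/100$ values of $x$. So we can make them distinct and fresh. If $d=2$, give $z$ a fresh label for which its two edges get fresh colours. The exchange only swaps these two colours.

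In general, write $P=\{c_1,\dots,c_t\}$ and $P'=\{c_1',\dots,c_t'\}$. We may assume that $\sum_i(c_i-c_i')$ has no proper non-empty subsum equal to zero, since otherwise we can treat the two parts separately. Put $b_i=x+\sum_{j\le i}(c_j-c_j')$. Then $b_t=b_0$, and $b_0,\dots,b_{t-1}$ are distinct. Also $t\ge2$, since $c_1\ne c_1'$. Choose $x$ so that these colours are fresh. Since $c_i+b_{i-1}=c_i'+b_i$, we can build a $(\{c_i,b_{i-1}\},\{c_i',b_i\})$-switch for each $i$. Together these form a $(P,P')$-switch in which the $b_i$ are private.
\end{proof}

A \emph{slot} is the vertex $u$ of a new site, whose $d$ neighbours are permanently given fresh labels. Write $N_u$ for the set of these labels, and set $w(u)=(-1,-d,-\sum N_u)$. A set of slots and items is \emph{balanced} if it has weight zero and its colours are good.

\begin{claim}\label{cl:gadget}
Let $Z$ be a balanced set of size $O(1)$ whose members have already appeared or lie in $R$. We can build a gadget on $O(1)$ new sites, with fresh private items, which has two states. When \emph{off}, it uses exactly its private items. When \emph{on}, it also labels the slots in $Z$, and uses exactly its private items and the items in $Z$. In neither state is an item used twice.
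\end{claim}
Here the colours on the edges at a slot are counted with the gadget that labels the slot.
\begin{proof}
Since $w(Z)=0$, the set $Z$ consists of slots $u_1,\dots,u_t$, labels $x_1,\dots,x_t$, and a set $Z^*$ of $dt$ colours with
\[
\sum Z^*=\sum_i\Big(dx_i+\sum N_{u_i}\Big).
\]
Create slots $h_1,\dots,h_t$, choosing their neighbours' labels one by one so that the colours in $x_i+N_{h_i}$ are fresh. Then choose fresh labels $y_1,\dots,y_t$ one by one so that the colours in $y_i+(N_{h_i}\sqcup N_{u_i})$ are fresh. Let
\[
D=\bigcup_i(y_i+N_{h_i}),\qquad E=\bigcup_i\big((y_i+N_{u_i})\cup(x_i+N_{h_i})\big).
\]
The sets $E$ and $D\cup Z^*$ are disjoint and have the same size and sum, so we can build an $(E,D\cup Z^*)$-switch. In the off state, $h_i$ has label $y_i$, which produces the colours $D$, and the switch uses $E$. In the on state, $u_i$ has label $y_i$ and $h_i$ has label $x_i$, which produces the colours $E$, and the switch uses $D\cup Z^*$. The private items are the $y_i$, those in the $N_{h_i}$, those in $D\cup E$, and those private to the switch.
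\end{proof}

For any $\gamma=(\alpha,\beta,g)$ with $|\alpha|,|\beta|\le1$ we can create a \emph{block} of weight $\gamma$, consisting of four new slots, $4+\alpha$ fresh labels and $4d+\beta\ge3$ fresh colours. Indeed, choose everything but the last two colours so that the sum $s$ required of those two is good. Then choose $x$ so that $x$ and $s-x$ are distinct and fresh.

\begin{claim}\label{cl:hyper}
We can create $O(pn)$ blocks and a family $\mathcal H$ of $O(pn)$ balanced sets of size $O(1)$ such that, for every $S\subseteq R$ with $w(S)=w(S_0)$, the union of $S$ and all the blocks is partitioned by members of $\mathcal H$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:add} with $\omega=w(S_0)$ to get $O(pn)$ moves. For each move $\pm([a]+[b]-[a+b])$ in the list, create blocks $P_1,P_2,P_3,P_4$ of weights $a,b,a+b,-(a+b)$, and put $P_1\cup P_2\cup P_4$ and $P_3\cup P_4$ in $\mathcal H$. Call the blocks $P_1,P_2,P_3$ of all the moves, and the singletons from $R$, \emph{ports}.

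Given $S$, discard the ports in $R\setminus S$, and select one of the two members of $\mathcal H$ for each move. This covers $P_4$ and leaves either $P_3$, or $P_1$ and $P_2$. Consider the formal sum of the tokens $[w(P)]$ over the remaining ports $P$. For each move, fix the default selection so that changing it adds that move to the formal sum. With the defaults, the formal sum is $\sigma_0+\sum_{r\in S}[w(r)]$, where $\sigma_0$ does not depend on $S$. By Lemma~\ref{lem:add}, we can change some selections to make it $\sigma_0+\sigma$. Thus the number $k_\gamma$ of remaining ports of weight $\gamma$ does not depend on $S$.

Let $m_\gamma$ be the total number of ports of weight $\gamma$. The case $S=S_0$ shows that $0\le k_\gamma\le m_\gamma$. For each $\gamma$ with $m_\gamma\ge1$, take the graph from Lemma~\ref{lem:template} with parameters $m_\gamma$ and $k_\gamma$. Identify $\mathcal Z$ with the ports of weight $\gamma$. Create a block of weight $\gamma$ for each vertex of $\mathcal Y$, and a block of weight $-\gamma$ for each vertex of $\mathcal X$. For each edge, put the union of its two ends in $\mathcal H$. This adds $O(\sum_\gamma m_\gamma)=O(pn)$ blocks and balanced sets. Whichever $k_\gamma$ ports remain, a perfect matching covers exactly these ports and the blocks in $\mathcal X\cup\mathcal Y$.
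\end{proof}

Build a gadget for each member of $\mathcal H$ by Claim~\ref{cl:gadget}. Given $S$, turn on the gadgets of the partition in Claim~\ref{cl:hyper} and turn off all the others. This labels each slot of each block exactly once, and defines $\phi_S$. Neither the set $V_0$ of labelled vertices nor the following set $I$ depends on $S$: it consists of the items in the blocks, the labels of the neighbours of their slots, and all private items. The labelling $\phi_S$ uses each item of $I\cup S$ once and uses nothing else. Labels vary only on slots and on the vertices $u,v$ of switches, and all neighbours of these vertices are in $V_0$.
\end{proof}

\subsection{Completing the labelling}
\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\Delta^{-1}\gg\eps\gg p\gg\eta\gg\delta\gg n^{-1}$. Implied constants may now depend on $\Delta$. For each degree $j$ occurring outside $X$, choose an independent set $Y_j$ of three vertices of degree $j$ outside $X$, which exists as $T$ is bipartite. Let $Y=\bigcup_jY_j$.

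Root $T$, let $r$ be a deepest vertex with at least $\eps n$ descendants (counting itself), and let $T_1$ be the subtree on these descendants. Then $\eps n\le|T_1|\le2\Delta\eps n$, and only $r$ can have a neighbour outside $T_1$. A tree with $\ell\ge2$ leaves has at most $2\ell$ vertices of degree other than $2$. So $T_1$ contains either $\Omega(\eps n)$ leaves of $T$, or $\Omega(\eps n)$ vertices that have degree $2$ and two neighbours of degree $2$. Set $d=1$ or $d=2$ accordingly. Greedily choose $\Omega(\eps n)$ of these vertices at distance at least $10$ from each other and from $X\cup Y\cup\{r\}$.

At each of $\lfloor\sqrt\delta n\rfloor$ chosen vertices, pick an incident edge and call it \emph{spare}. Let $W$ consist of the ends of the spare edges and their neighbours, and let $e_W$ be the number of edges meeting $W$. The other chosen vertices give a separated family of at least $\Lambda pn$ sites. These sites and their neighbours lie in $V(T_1)\setminus(X\cup Y\cup W)$.

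\medskip\noindent\textbf{Step 1: the absorber.}
Take $Q$ from Lemma~\ref{lem:res}. Let $B$ be the set of the $O(\delta n)$ items that lie outside $(A,C)$ or are used on $X$. Let $R$ consist of the labels in $Q$ and the good colours in $Q$, except for those in $B$. Form $S_0$ by removing any $|W|$ labels and $e_W$ colours from $R$. Apply Lemma~\ref{lem:abs}, and label $V_0$ provisionally by $\phi_{S_0}$.

Extend the labelling of $X\cup V_0$ greedily to a rainbow labelling into $(A,C)$ of
\[
L=X\cup\big(V(T_1)\setminus(W\cup Y)\big),
\]
using no further item of $R$. This is possible because only $O(\eps n)$ labels are ever excluded at a vertex.

\medskip\noindent\textbf{Step 2: most of the tree.}
Let $A'\subseteq A$ and $C'\subseteq C$ consist of the items that are neither in $R$ nor used so far. Both have size at least $0.99n$. Let $F=T-(L\cup W)$. By the choice of $S_0$,
\[
|A'|=|T|-|L|-|W|=|F|,\qquad |C'|=e(T)-e(T[L])-e_W=e(F)+e(F,L).
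\]
Here $e(F,L)$ counts the edges between $F$ and $L$. It is $O(\delta n)$, since all these edges meet $X\cup Y\cup\{r\}$. Apply Lemma~\ref{lem:approx} to $F$ and $(A',C')$, and then erase any labels it puts on $Y$ or on neighbours of $L$. The combined labelling is rainbow. It misses only $W$ and $O(\delta n)$ vertices of $F$, including $Y$. It leaves only $O(\delta n)$ items of $(A',C')$ unused.

\medskip\noindent\textbf{Step 3: the leftover.}
We label the remaining vertices, none of which is adjacent to $V_0$, by \emph{taking} items from $R$. No item is taken twice, but we may take items of $S_0$. Only $O(\sqrt\delta n)$ items are taken in total. So Lemma~\ref{lem:res} always applies with $U$ being the set of elements of $Q$ which, as a label or as a colour, are not in $R$ or have been taken.

First assign a different spare edge to each unused item of $(A',C')$. If the item is a label, put it on one end of the edge. If it is a colour $g$, label the two ends by distinct labels with sum $g$, taken by Lemma~\ref{lem:res}(b). By the choice of $W$, this creates no other colours.

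Next label the remaining vertices outside $Y$ one at a time. For each, apply Lemma~\ref{lem:res}(a) with $N$ consisting of $0$ and the labels of its labelled neighbours, and give it the label $x$. Its label and the new colours are taken from $x+N$.

Finally label the triples $Y_j$ one at a time. Apply Lemma~\ref{lem:res}(a) with $N$ consisting of $0$ and the labels of the labelled neighbours of $Y_j$, and give $Y_j$ the labels $x,y,z$. Choose $g$ so that the labels of all vertices of degree $j$ outside $X$ then sum to zero.

\medskip\noindent\textbf{Step 4: absorption.}
Let $S$ be the set of items of $R$ not taken in Step 3. We now have a labelling $\phi$ of $T$ whose multiset of items is obtained from $A\sqcup C$ by removing $S$ and adding $S_0$. By the choice of the triples and by \eqref{eq:core},
\[
\sum_{v\in V(T)}(\deg(v)-d)\phi(v)=\sum_{v\in X}(\deg(v)-d)\phi(v)=\sum C-d\sum A .
\]
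So by \eqref{eq:weight}, this multiset has the same weight as $A\sqcup C$. Hence $w(S)=w(S_0)$. Replace $\phi_{S_0}$ by $\phi_S$. The edges leaving $V_0$ keep their colours, and every item of $A\sqcup C$ is now used exactly once.
\end{proof}

\section{Characterising harmonious trees}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The obstructions.} Let $\phi$ be a rainbow labelling of $T$. It uses all labels and all colours but one. The missing colour is
\[
c^*=\sum G-\sum_v\deg(v)\phi(v)=\sum_v(1-\deg(v))\phi(v).
\]
In case (2), this equals the colour of the distinguished edge, a contradiction. If $G=\Z_2^k$, then $c^*=0$ and $\sum G=0$. So the labels of the vertices of even degree sum to zero, and so do those of the vertices of odd degree. Neither set can therefore have exactly two vertices, which rules out (1). In case (3), the two matching edges would have the same colour.

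\medskip
\emph{Existence.} Suppose that (1)--(3) all fail. For each $j$, put all vertices of degree $j$ in $X$ if there are fewer than ten, and put five of them in $X$ otherwise. Then $5\le|X|\le9\Delta$, and $X$ contains at least two leaves. By Theorem~\ref{thm:ext} with $A=G$, it suffices to find a colour $c^*$, equal to $0$ if $G=\Z_2^k$, and a rainbow labelling of $X$ that avoids $c^*$ and satisfies \eqref{eq:core} for $C=G\setminus\{c^*\}$. Write $\phi(e)$ for the colour of an edge $e$.

\medskip\noindent\textbf{Suppose $G\ne\Z_2^k$.}
Choose $\phi\colon X\to G$ uniformly at random subject to $\sum_{v\in X}\phi(v)=\sum G$, and put $c^*=\sum_{v\in X}(1-\deg(v))\phi(v)$. Then \eqref{eq:core} holds. Any $|X|-1$ of the labels are independent and uniform. An equality between two labels or two colours involves at most four vertices and has a coefficient $\pm1$, so it has probability $1/n$. Thus $\phi$ is rainbow with probability $1-O(1/n)$.

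For an edge $e$ of $T[X]$, the expression $c^*-\phi(e)$ defines a homomorphism $\lambda_e\colon G^X\to G$. Let $H_e$ be its image. Some leaf in $X$ is not in $e$, and $\lambda_e$ does not depend on the label of that leaf. So $\lambda_e(\phi)$ is uniform on $H_e$, and $\phi(e)=c^*$ with probability $1/|H_e|$.

If $H_e=\{0\}$, then modulo the exponent of $G$ the ends of $e$ have degree $0$, and all other vertices of $X$ have degree $1$. Each vertex outside $X$ shares its degree with five vertices of $X$, so (2) would hold. Hence $|H_e|\ge2$. For distinct edges $e,f$, the map $\lambda_e-\lambda_f$ sends $\phi$ to $\phi(f)-\phi(e)$ and is surjective, so $|H_e||H_f|\ge n$. Therefore at most one edge has $|H_e|<\sqrt n$, and $c^*$ is used with probability at most $1/2+O(n^{-1/2})$. A suitable $\phi$ exists.

\medskip\noindent\textbf{Suppose $G=\Z_2^k$.}
Let $X_0$ and $X_1$ be the sets of vertices of $X$ of even and odd degree. Choose $\phi\colon X\to G$ uniformly at random subject to the labels summing to zero on each of $X_0$ and $X_1$. Then \eqref{eq:core} holds with $c^*=0$, and this colour is avoided if $\phi$ is injective.

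An equality between two labels or two colours says that the labels sum to zero on a set $D$, which is either a pair of vertices or a union of two disjoint edges. By linear algebra over $\Z_2$, this has probability $1/n$ unless $D\in\{\emptyset,X_0,X_1,X\}$. Clearly $D\ne\emptyset,X$. If $D=X_i$, then $|X_i|\le4$, so $X_i$ contains every vertex of $T$ whose degree has that parity. For $|D|=2$ this gives (1), and for $|D|=4$ and $i=0$ it gives (3). For $|D|=4$ and $i=1$, the tree is not a path, so $D$ contains at least three leaves. Two of them would be adjacent, which is impossible. So $\phi$ is rainbow with probability $1-O(1/n)$.
\end{proof}

\section{Concluding remarks}

\emph{Other applications.} Theorem~\ref{thm:ext} contains the implication (ii)$\Rightarrow$(i) of \cite[Theorem 2.3]{MP}, with $\delta n$ in place of $n^{1-\mu}$ both for the size of the core and for the number of missing items. This is the implication from which the applications in~\cite{MP} are derived, including the Chang--Hsu--Rogers conjecture for trees of bounded degree. So those results also no longer depend on~\cite{HP}.

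\emph{Large degrees.} Lemmas~\ref{lem:approx} and~\ref{lem:abs} need no bound on the degrees. We used the bound to find the subtree and the separated sites, in the greedy steps, and to keep $X$ small. Further obstructions are known for unbounded degrees~\cite{JK}, and our argument does not address that case.

\appendix
\section{Approximate tree labellings}

We prove Lemma~\ref{lem:approx}. The first step is to label a single edge with exactly uniform marginals.

\begin{lemma}\label{lem:pair}
If $A,C\subseteq G$ have size at least $0.99n$, there is a random pair $(x,y)$, taking no value with probability more than $2/n^2$, such that $x$ and $y$ are each uniform on $A$ and $x+y$ is uniform on $C$.
\end{lemma}
\begin{proof}
Put $A_1=A_2=A$ and $A_3=C$, and consider the triples $(a_1,a_2,a_3)\in A_1\times A_2\times A_3$ with $a_1+a_2=a_3$. Each $a\in A_i$ is the $i$th entry of between $0.98n$ and $n$ triples. For $j\ne i$, the $j$th entries of these triples are distinct, so they miss at most $0.02n$ elements of $A_j$.

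Given real weights on the triples, let $f_i(a)$ be the total weight of those with $i$th entry $a$. Let $\xi_i(a)$ be the mean of $f_i$ on $A_i$ minus $f_i(a)$, and let $\rho=\max_{i,a}|\xi_i(a)|$. Add $(\xi_1(a_1)+\xi_2(a_2)+\xi_3(a_3))/n$ to the weight of each triple. The terms $\xi_i$ increase $f_i(a)$ by $\xi_i(a)\pm0.02\rho$. For each $j\ne i$, the terms $\xi_j$ change it by at most $0.02\rho$, because $\xi_j$ sums to zero on $A_j$. So the new $f_i$ is within $0.06\rho$ of a constant, and the new value of $\rho$ is at most $0.12\rho$.

Start with all weights equal to $1$, so that $\rho\le0.02n$, and iterate. The weights converge, and each changes by at most $3\cdot0.02/0.88<0.1$ in total. In the limit each $f_i$ is constant. There are at least $0.97n^2$ triples, so normalising gives the required distribution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $M=\lceil2/\delta\rceil$; implied constants may depend on $M$. Root the components of $F$, and repeatedly delete a deepest vertex with more than $M$ descendants (counting itself), setting aside the subtrees below it. After at most $n/M\le\delta n/2$ deletions, every component has at most $M$ vertices.

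Label each resulting component $H$ at random as follows. Its root gets a uniform label from $A$. If a vertex has label $a$, each of its children independently gets a label distributed as $y$ conditioned on $x=a$, where $(x,y)$ is given by Lemma~\ref{lem:pair}. Then every label is uniform on $A$, and every colour is uniform on $C$.

Each labelling of $H$ has probability at most $(2/n)^{|H|}$. So every event is at most $2^M$ times as likely as under the uniform distribution on $G^{V(H)}$. Under that distribution the labels and colours of $H$ are uniform and pairwise independent, as they are sums over different sets of vertices. Hence our labelling of $H$ is rainbow with probability $1-O(1/n)$. It uses a given item with probability $O(1/n)$, and two given distinct items with probability $O(1/n^2)$.

Form a hypergraph whose vertices are the components, the labels in $A$ and the colours in $C$. For each component $H$ and each set $J$ of items, give $\{H\}\cup J$ a weight equal to the probability that the labelling of $H$ is rainbow and uses exactly $J$. Keep the edges of positive weight, which have size at most $2M$. The total weight at a component is between $1-O(1/n)$ and $1$. At a label it is at most $|F|/|A|\le1$, and at a colour it is at most $e(F)/|C|\le1$. At any two distinct vertices it is $O(1/n)$, since there are at most $n$ components.

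Theorem~\ref{thm:kahn}, with $\theta=\delta/(4M)$, gives a matching covering all but at most $\delta n/(2M)$ components. It provides a rainbow labelling of the covered components into $(A,C)$, and at most $\delta n$ vertices of $F$ lie outside them.
\end{proof}

\end{document}
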